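\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\eps{\varepsilon}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{section}

\begin{document}

\title{Commuting probabilities and gaps in class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard showed that the commuting probability of a finite group always lies just above a sum of boundedly many unit fractions. We give a short, self-contained proof. A pigeonhole argument finds a large gap in the conjugacy class sizes, the elements below the gap form a subgroup, and the unit fractions come from the orbits of the linear characters of this subgroup on its irreducible characters. The same ingredients also give a short proof of Browning's theorem, which contains all three of Joseph's conjectures.
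\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How often do two elements of a finite group $G$ commute? The answer is the \emph{commuting probability}
\begin{equation}\label{eq:pr}
	\Pr(G)=\P_{x,y\in G}(xy=yx)=\E_{x\in G}\frac{1}{|x^G|}=\frac{|\Irr(G)|}{|G|},
\end{equation}
where $x^G$ is the conjugacy class of $x$ and $\Irr(G)$ is the set of irreducible complex characters. The last equality holds because there are as many irreducible characters as classes. The set $\cP\subset(0,1]$ of all commuting probabilities has gaps, the best known being $(5/8,1)$. Joseph~\cite{joseph} conjectured that (J1) $\cP$ has no irrational limit point, (J2) $\cP$ contains no infinite strictly increasing sequence, and (J3) $\cP$ contains each of its nonzero limit points.

Hegarty~\cite{hegarty} established J1 and J2 above $2/9$ by bringing in sums of unit fractions, and Eberhard~\cite{eberhard} obtained them in full from the following structure theorem. For a positive rational $q$, its \emph{Egyptian complexity} $\cE(q)$ is the smallest number of terms in an expression $q=1/n_1+\dots+1/n_r$ with $n_1,\dots,n_r\in\N=\{1,2,\dots\}$, repetitions being allowed.

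\begin{theorem}[{Eberhard~\cite[Theorem~1.2]{eberhard}}]\label{thm:main}
Let $\eta:\N\to(0,1)$ be decreasing. There is an integer $M$, depending only on $\eta$, such that for each finite group $G$ some positive rational $q$ satisfies
\[
	\cE(q)\leq M\qquad\text{and}\qquad 0\leq\Pr(G)-q\leq\eta(\cE(q)).
\]
\end{theorem}

The purpose of this note is to give a simpler proof. Eberhard starts from P.~M.~Neumann's theorem~\cite{pneumann} that if $\Pr(G)$ is bounded below then $G$ has a subgroup of bounded index with bounded commutator subgroup. He amplifies it by repeatedly enlarging a pair of normal subgroups, controlling each step with a theorem of Baer. He then extracts the unit fractions by a character sum computation and P.~Hall's theorem on the second centre. The only other route we know is to apply compactness to the following later result, whose proof again starts from Neumann's theorem and continues with two inductive reductions and an equidistribution lemma for commutators.

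\begin{theorem}[Browning~\cite{browning}]\label{thm:browning}
If $p_n\in\cP$ and $p_n\to x>0$, then $x\in\cP$ and $p_n\geq x$ for all sufficiently large $n$. In particular J1, J2 and J3 hold.
\end{theorem}

Our proof of Theorem~\ref{thm:main} needs no amplification step and neither Baer's nor Hall's theorem. It rests on two observations. First, if the number of elements of class size at most $t$ fails to double when $t$ is greatly increased, then a long interval contains no class sizes at all, and the elements below this gap form a subgroup $H$ (Theorem~\ref{thm:gap}). Second, the linear characters of $H$ have at most $|[H,H]|$ orbits on $\Irr(H)$, and each orbit contributes one unit fraction to $\Pr(H)$ (Lemma~\ref{lem:orbits}). The two are joined by B.~H.~Neumann's classical bound for $|[H,H]|$ in terms of class sizes~\cite{bneumann}, whose proof we include. Nothing is assumed beyond the first facts of character theory.

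Several of the ingredients have a history. The sets of elements of small class size are the starting point of~\cite{pneumann}, and the pigeonhole argument we apply to them is a familiar one from the study of sets of small doubling. The subgroup $H$ is a finite counterpart of the FC-centre, which is known to govern the commuting probability of a compact group~\cite{hofmannrusso,abdollahi}; a related subgroup appears in~\cite[Section~4.1]{browning}. The orbit count is a standard piece of Clifford theory, though we have not seen it applied to this problem. The splitting of $\Pr(G)$ into the contribution of $H\times H$ and an error is Eberhard's.

Sections~\ref{sec:neumann} and~\ref{sec:main} contain the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:joseph} is a supplement, in which we recover Theorem~\ref{thm:browning} from the same ingredients.

\section{The Neumanns' theorems and a gap}\label{sec:neumann}

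We begin with a form of P.~M.~Neumann's argument in which the subgroup is separated from the rest of the group by as large a gap as we please.

\begin{theorem}\label{thm:gap}
Given $\delta>0$ and $F:\N\to\N$, there is an integer $R=R(\delta,F)$ with the following property. If $G$ is a finite group with $\Pr(G)\geq\delta$, then there are a positive integer $m\leq R$ and a subgroup $H\leq G$ such that
\[
	|x^G|\leq m\quad\text{for }x\in H,\qquad |x^G|>F(m)\quad\text{for }x\notin H.
\]
Consequently
\begin{equation}\label{eq:split}
	0\leq\Pr(G)-\frac{\Pr(H)}{|G:H|^2}\leq\frac{2}{F(m)}.
\end{equation}
\end{theorem}
\begin{proof}
Enlarging $F$ strengthens the statement, so we may assume that $F(m)\geq m^2$ for all $m$. Put
\[
	X(t)=\{x\in G:|x^G|\leq t\}.
\]
Then $X(t)^{-1}=X(t)$, and $X(s)X(t)\subset X(st)$ because $(xy)^G\subset x^Gy^G$.

Let $k=\lceil 2/\delta\rceil$. By~\eqref{eq:pr} we have $2/k\leq\Pr(G)\leq|X(k)|/|G|+1/k$, so $|X(k)|\geq|G|/k$. Define
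\[
	t_0=k,\qquad t_{i+1}=t_iF(t_i^2),\qquad R=t_k^2.
\]
Since $2^k>k$, the size of $X(t_i)$ cannot double $k$ times, so for some $i<k$ we have
\[
	|X(t_{i+1})|<2|X(t_i)|.
\]
Take $m=t_i^2\leq R$ and $H=X(m)$. If $g\in X(F(m))$ then $X(t_i)$ and $gX(t_i)$ both lie in $X(t_{i+1})$, so they intersect, so $g\in X(t_i)X(t_i)^{-1}\subset H$. Thus $X(F(m))=H$, which is the required gap. Moreover $HH\subset X(m^2)\subset X(F(m))=H$, so $H$ is a subgroup.

The middle expression in~\eqref{eq:split} is the probability that $x$ and $y$ commute and do not both lie in $H$. An element outside $H$ commutes with fewer than $|G|/F(m)$ elements, so this probability is at most $2/F(m)$.
\end{proof}

Next comes B.~H.~Neumann's theorem, with a crude bound. No part of its proof is new. The first paragraph is from~\cite[Theorem~2.4]{eberhard}, where the counting idea is credited to Manners, and the rest is a classical proof of Schur's theorem (see Rosenlicht~\cite{rosenlicht}). Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Note that conjugates and inverses of commutators are commutators.

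\begin{lemma}[B.~H.~Neumann]\label{lem:bfc}
If all conjugacy classes of a finite group $H$ have size at most $m$, then $|[H,H]|\leq B(m)$, where $B(m)=m^{2m^3}$.
\end{lemma}
\begin{proof}
All centralisers in $H$ have index at most $m$. We have $[x',y']=[x,y]$ whenever $x'\in C_H(y)x$ and $y'\in C_H(x')y$. Hence each commutator arises from at least $|H|^2/m^2$ pairs, and there are at most $m^2$ commutators.

Let $c=[x,y]$. Two of $1,c,\dots,c^m$ lie in the same coset of $C_H(y)$, so $c^n$ commutes with $y$ for some $n$ with $1\leq n\leq m$. Since $cc^y=[x,y^2]$,
\[
	c^{n+1}=c\,(c^y)^n=[x,y^2]\,(c^y)^{n-1}
\]
is a product of $n$ commutators. Hence $c^{m+1}$ is a product of $m$ commutators.

In a product of more than $m^3$ commutators, some commutator $c$ occurs at least $m+1$ times. The rule $ac=ca^c$ lets us move these occurrences to the front, leftmost first, at the cost of conjugating other factors. We can then shorten the product by the previous paragraph. So every element of $[H,H]$ is a product of $m^3$ commutators, some possibly trivial, and $|[H,H]|\leq(m^2)^{m^3}$.
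\end{proof}

\section{The main theorem}\label{sec:main}

The linear characters of a finite group $H$ form a group $L$ of order $|H:[H,H]|$, which acts on $\Irr(H)$ by multiplication.

\begin{lemma}\label{lem:orbits}
The group $L$ has at most $|[H,H]|$ orbits on $\Irr(H)$, and
\[
	\cE(\Pr(H))\leq|[H,H]|.
\]
\end{lemma}
\begin{proof}
For each orbit $O$ let $\sigma_O=\sum_{\chi\in O}\chi$, so that $\lambda\sigma_O=\sigma_O$ for all $\lambda\in L$. If $x\notin[H,H]$ then $\lambda(x)\neq1$ for some $\lambda\in L$, so $\sigma_O(x)=0$. The functions $\sigma_O$ are thus supported on $[H,H]$. They are linearly independent, because the irreducible characters are, so there are at most $|[H,H]|$ of them. Finally, by~\eqref{eq:pr},
\[
	\Pr(H)=\sum_O\frac{|O|}{|H|},
\]
and each term is a unit fraction because $|O|$ divides $|L|$, which divides $|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
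Let
\[
	F(m)=\lceil 2/\eta(B(m))\rceil,\qquad R=R(\eta(1),F),\qquad M=B(R).
\]
If $\Pr(G)<\eta(1)$ then $q=1/|G|$ will do, as $\cE(q)=1$ and $q\leq\Pr(G)$. Otherwise take $m\leq R$ and $H$ from Theorem~\ref{thm:gap}, and put $q=\Pr(H)/|G:H|^2$. The conjugacy classes of $H$ have size at most $m$, so Lemmas~\ref{lem:orbits} and~\ref{lem:bfc} give
\[
	\cE(q)\leq\cE(\Pr(H))\leq|[H,H]|\leq B(m)\leq M.
\]
Since $\eta$ is decreasing, \eqref{eq:split} now gives
\[
	0\leq\Pr(G)-q\leq 2/F(m)\leq\eta(B(m))\leq\eta(\cE(q)).\qedhere
\]
\end{proof}

\section{Joseph's conjectures}\label{sec:joseph}

Conjectures J1 and J2 follow from Theorem~\ref{thm:main} as in~\cite[Section~4]{eberhard}. A closer look at the orbits in Lemma~\ref{lem:orbits} yields J3 as well. For this we quote two further facts. One is the Burnside--Brauer theorem~\cite[Theorem~4.3]{isaacs}: if $\psi$ is a faithful character of a finite group, then every irreducible character is a constituent of some power of $\psi$. The other is that $1/a\in\cP$ for every $a\in\N$ (Castelaz~\cite[Corollary~5.3.3]{castelaz}; see also~\cite[Proposition~2.1]{browning}).

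Let $\cQ_m$ be the set of all numbers $\Pr(H)/a$, where $a\in\N$ and $H$ is a finite group whose classes have size at most $m$. Taking direct products shows that $\cP$ is closed under multiplication, so $\cQ_m\subset\cP$.

\begin{lemma}\label{lem:closed}
Fix $m$. If $q_n\in\cQ_m$ and $q_n\to x>0$, then $x\in\cQ_m$ and $q_n\geq x$ for some $n$.
\end{lemma}
\begin{proof}
We may pass to subsequences freely. Write $q_n=\Pr(H_n)/a_n$ as in the definition of $\cQ_m$. Since $a_n\leq1/q_n$ is bounded, we may assume that $a_n=a$ is constant. By Lemmas~\ref{lem:bfc} and~\ref{lem:orbits}, $\Irr(H_n)$ splits into at most $B(m)$ orbits, and the degree is constant on each. So we may assume that the number of orbits is fixed, and that the degree on the $j$th orbit is either independent of $n$ or tends to infinity. Discarding finitely many terms, we obtain $d\in\N$ and $D_n\to\infty$, with $D_n>d^2$, such that every irreducible character of $H_n$ has degree at most $d$ or at least $D_n$.

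Let $Y_n$ be the set of those of degree at most $d$, and let $N_n$ be the intersection of their kernels. A product of two members of $Y_n$ has degree less than $D_n$, so all its irreducible constituents lie in $Y_n$. The Burnside--Brauer theorem, applied to the faithful character $\sum_{\chi\in Y_n}\chi$ of $H_n/N_n$, shows that $Y_n=\Irr(H_n/N_n)$. Class sizes do not increase in quotients, so
\[
	r_n:=\frac{|Y_n|}{a|H_n|}=\frac{\Pr(H_n/N_n)}{a|N_n|}\in\cQ_m.
\]
As the squares of the degrees sum to $|H_n|$, we have $0\leq q_n-r_n\leq 1/D_n^2$, so $r_n\to x$.

A linear character fixing $\chi\in Y_n$ is a constituent of $\chi\overline{\chi}$, so the stabiliser of $\chi$ has order $s\leq d^2$. The orbit of $\chi$ contributes $1/(as|[H_n,H_n]|)$ to $r_n$. Thus $r_n$ is a sum of at most $B(m)$ unit fractions with denominators at most $ad^2B(m)$, and so takes only finitely many values. Hence $x=r_n\leq q_n$ for all large $n$.
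\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:browning}]
By the lemma, for each $m$ there is some $\rho(m)>0$ such that
\begin{equation}\label{eq:rho}
	q\in\cQ_m\text{ and }|q-x|<\rho(m)\quad\Longrightarrow\quad x\in\cQ_m\text{ and }q\geq x.
\end{equation}
Apply Theorem~\ref{thm:gap} with $\delta=x/2$ and $F(m)=\lceil4/\rho(m)\rceil$, obtaining $R$. Let $n$ be large enough that $p_n\geq x/2$ and $|p_n-x|<\rho(m)/2$ for all $m\leq R$. By~\eqref{eq:split} there are $m\leq R$ and $q\in\cQ_m$ with $0\leq p_n-q\leq\rho(m)/2$. Then $|q-x|<\rho(m)$, so~\eqref{eq:rho} gives $x\in\cQ_m\subset\cP$ and $p_n\geq q\geq x$.
\end{proof}

\end{document}
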